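\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{prob}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}

\title[The Approximability of Decoding Delay in Network Coded Broadcast]{The Exact Approximability of Average Decoding Delay\\ in Network Coded Broadcast}
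\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of minimizing the \emph{average packet decoding delay} in network coded broadcast. In this model, every receiver misses some of the sender's packets and knows the rest. The sender broadcasts one linear combination per time slot, and the cost of a code is the average time at which a missing packet is decoded. Yu, Sprintson, and Sadeghi proved that the problem is NP-hard and that random linear network coding approximates it within a factor of $2$, and they asked how to do better.

In this paper, we show that the factor $2$ is optimal: for every $\eps>0$ and over every finite field, approximating the minimum delay within $2-\eps$ is NP-hard. We also identify the source of the difficulty. If the numbers of packets missed by the receivers are large and within a factor $\Lambda$ of each other, then the best possible ratio is $2\Lambda^2/(\Lambda^2+1)$. It is attained by a randomized code that does not depend on which packets are missing, and every smaller ratio is NP-hard. The lower bound combines a conservation law for the number of decoded packets with a long code test that is sound against linear codes over all fields simultaneously.
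\end{abstract}

\maketitle

\section{Introduction}

When a block of packets is broadcast over a wireless channel, different receivers lose different packets. Network coding~\cite{ACLY} lets the sender repair many of these losses at once, since a single linear combination can be useful to all receivers. Broadcasting to receivers with side information has been studied extensively since the work of Birk and Kol~\cite{BK}. If every receiver wants all the packets that it misses, then \emph{random linear network coding} (RLNC)~\cite{Ho} over a large field has optimal throughput: with high probability, a receiver that misses $w$ packets is done after $w$ transmissions.

The drawback of RLNC is that such a receiver typically decodes nothing before the last of these transmissions. This matters whenever individual packets are useful on their own, and many schemes have been designed to deliver some packets early~\cite{KDF,SST,SV}. A basic measure of their success is the \emph{average packet decoding delay} (APDD), which is the decoding time averaged over all receivers and all of their missing packets.

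The algorithmic study of this measure was initiated by Yu, Sprintson, and Sadeghi~\cite{YSS15}. They proved that minimizing the APDD is NP-hard and that RLNC is a $2$-approximation. They then raised the question of how to overtake RLNC, proposed a family of algorithms based on vertex covers, and obtained a ratio below $4/3$ when every receiver misses two packets. The follow-up works~\cite{YSS18,YS18} extended the factor $2$ to erasure channels and showed that the ratio of any throughput-optimal technique lies between $4/3$ and $2$. To the best of our knowledge, no constant below $2$ has been achieved for general instances, and no hardness of approximation has been published.

In this work we determine the approximation threshold of the problem. The paper is structured as follows. Section~\ref{sec:def} describes the model and the known bounds. Section~\ref{sec:law} proves a conservation law, which limits the total number of packets that receivers with demands of different sizes can have decoded at a given time. It is a form of the identity for expected recovery times of Gruica, Bar-Lev, Ravagnani, and Yaakobi~\cite[Theorem~1]{GBRY} and of the area theorem~\cite{AKB}; see~\cite{RP} for another use of the area theorem in partial recovery. In Section~\ref{sec:alg} we construct a code with ratio arbitrarily close to $2\Lambda^2/(\Lambda^2+1)$ for large demands that differ by a factor of at most $\Lambda$ (Theorem~\ref{thm:alg}). Section~\ref{sec:hard} contains our main result (Theorem~\ref{thm:hard}), which states that improving on this ratio is NP-hard. By letting $\Lambda$ grow, we conclude that RLNC is an optimal approximation algorithm. Section~\ref{sec:conclusion} lists some remaining questions, and two analytic lemmas are proved in Appendix~\ref{sec:app}.

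\section{Problem Statement}\label{sec:def}

We write $[n]=\{1,\dots,n\}$, we denote the span of a collection of vectors by $\langle\cdot\rangle$, and $\F_q$ is the field with $q$ elements.

An \textbf{instance} $\mI$ consists of a finite set $P$ of packets and a list $W_1,\dots,W_N$ of nonempty subsets of $P$, possibly with repetitions. The $i$-th receiver wants the packets in $W_i$ and knows all the others. We identify a receiver with its set $W$ and call $|W|$ its \textbf{demand}. The \textbf{spread} of $\mI$ is the ratio between its largest and smallest demand.

A \textbf{code} over a field $\F$ is a matrix $G$ with columns indexed by $P$, whose $t$-th row holds the coefficients of the $t$-th transmission. Transmissions are received without erasures, and we append zero rows to $G$ when convenient. Let $g_t(a)\in\F^t$ consist of the first $t$ entries of the column of packet $a$. After subtracting the packets that it knows, a receiver $W$ can decode $a\in W$ at time $t$ if and only if
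\begin{equation}\label{eq:decode}
g_t(a)\notin\langle g_t(a'):a'\in W\setminus\{a\}\rangle .
\end{equation}
Let $\tau_G(W,a)$ be the least such $t$, or $\infty$ if there is none.

\begin{example}
Let $P=[4]$ and take the receivers $\{1,2\}$, $\{3,4\}$, and $\{1,4\}$. With two generic combinations of all packets, everything is decoded at time $2$. If the sender instead broadcasts the sum of packets $1$ and $3$, followed by the sum of packets $2$ and $4$, then every receiver decodes one packet in each slot. The average delay drops from $2$ to $3/2$.
\end{example}

\begin{prob}[\textbf{The minimum APDD problem}~\cite{YSS15}]\label{prob}
Given an instance $\mI$, find a code $G$ over $\F$ that minimizes
\[
D(G)=\frac{\sum_{i=1}^N\sum_{a\in W_i}\tau_G(W_i,a)}{\sum_{i=1}^N|W_i|}.
\]
We denote the minimum by $D_\F(\mI)$. What is the smallest ratio $D(G)/D_\F(\mI)$ that can be guaranteed in polynomial time?
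\end{prob}

A receiver decodes at most $t$ packets by time $t$. Hence every code satisfies
\begin{equation}\label{eq:trivial}
\frac1{|W|}\sum_{a\in W}\tau_G(W,a)\ge\frac{|W|+1}2 .
\end{equation}
The $2$-approximation of~\cite{YSS15} compares RLNC over a large field with this bound. We will use the following version, which holds over every finite field.

\begin{claim}\label{cl:rlnc}
If the entries of $G$ are independent and uniform in $\F_q$, then for all $a\in W$ we have $\Pr[\tau_G(W,a)>t]\le q^{|W|-1-t}$ and $\E[\tau_G(W,a)]\le|W|+1$. In particular, $\E[D(G)]\le2D_{\F_q}(\mI)$.
\end{claim}
\begin{proof}
The vector $g_t(a)$ is uniform in $\F_q^t$ and independent of the span in~\eqref{eq:decode}, which has dimension at most $|W|-1$. This gives the first bound. Summing $\min\{1,q^{|W|-1-t}\}$ over $t\ge0$ gives the second, and the last follows from~\eqref{eq:trivial}.
\end{proof}

Our answer to Problem~\ref{prob} is expressed by the function
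\[
\rho(\Lambda)=\frac{2\Lambda^2}{\Lambda^2+1},\qquad\Lambda\ge1,
\]
which increases from $\rho(1)=1$ towards $2$.

\section{A Conservation Law for Decoded Packets}\label{sec:law}

This section shows that a code cannot favor random receivers of one size without penalizing those of another size. We begin by restating~\eqref{eq:decode} for lists of vectors.

\begin{definition}
A member of a finite list of vectors is \textbf{isolated} if it is not in the span of the other members. Equivalently, it has coefficient zero in every linear relation of the list. We write $\kappa(\mA)$ for the number of isolated members of the list $\mA$.
\end{definition}

Thus a receiver $W$ has decoded exactly $\kappa(g_t(W))$ packets at time $t$.

\begin{notation}\label{not:w}
For integers $1\le m_0\le M$, put $\omega_{m_0}=m_0$ and $\omega_m=1$ for $m_0<m\le M$. All sums involving $\omega_m$ run over $m_0\le m\le M$. We have
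\begin{equation}\label{eq:S}
\sum_m\omega_m=M,\qquad
S:=\sum_m\omega_m\frac{m+1}2=\frac{M^2+m_0^2+3M-m_0}4 .
\end{equation}
In particular, if $M/m_0=\Lambda$ is fixed and $M\to\infty$, then $M^2/(2S)\to\rho(\Lambda)$.
\end{notation}

\begin{lemma}\label{lem:law}
Let $\mA_1,\dots,\mA_M$ be exchangeable random lists of vectors in $\F^t$, taking finitely many values. Write $\mA_{\le m}$ for the concatenation of the first $m$ lists. Then
\[
\sum_m\frac{\omega_m}m\,\E[\kappa(\mA_{\le m})]\le t .
\]
\end{lemma}

Before the proof, we illustrate the statement with two very different codes.

\begin{example}
Let $m_0=1$ and $t<M$, and let $\mA_1,\dots,\mA_M$ be the columns of a $t\times M$ matrix in random order. For a generator matrix of an MDS code, the quantity $\E[\kappa(\mA_{\le m})]/m$ equals $1$ for $m\le t$ and $0$ for $m>t$. For the matrix $(I_t\mid0)$, which describes uncoded transmission, it equals $t/M$ for every $m$. The sum is $t$ in both cases.
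\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:law}]
Put $\kappa_m=\E[\kappa(\mA_{\le m})]/m$ for $m\in[M]$. By exchangeability, for each $i\le m$ this is the expected number of members of $\mA_i$ that are isolated in $\mA_{\le m}$. Taking $i=1$ shows that $\kappa_m$ is non-increasing. Now take $i=m$. The isolated members of $\mA_m$ are linearly independent modulo $\langle\mA_{\le m-1}\rangle$, so
\[
\kappa_m\le\E[\rk\mA_{\le m}]-\E[\rk\mA_{\le m-1}].
\]
Therefore $\sum_m\omega_m\kappa_m\le\kappa_1+\dots+\kappa_M\le\E[\rk\mA_{\le M}]\le t$.
\end{proof}

When the $\mA_i$ are independently sampled columns of a generator matrix, the rank increments in this proof, summed over all $m\ge1$, give the average recovery time computed in~\cite[Theorem~1]{GBRY}.

Lemma~\ref{lem:law} already explains the value $\rho(\Lambda)$. In the next statement, rational weights on receivers are realized by repeating them.

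\begin{corollary}\label{cor:obl}
Let $\sigma$ be a uniformly random permutation of $P=[M]$. Consider the instance in which the receiver $\sigma([m])$ has weight $\omega_m/m$, for $m_0\le m\le M$. Its minimum delay is at most $S/M$, whereas every code $G$ chosen independently of $\sigma$ has $\E[D(G)]\ge(M+1)/2$.
\end{corollary}
\begin{proof}
The wanted packets have total weight $M$. Sending the packets uncoded in the order $\sigma$ gives delay $S/M$. For a code that is independent of $\sigma$, Lemma~\ref{lem:law} shows that the expected weight of the packets that are undecoded at time $t$ is at least $M-t$. Summing over $0\le t<M$ and dividing by $M$ gives the lower bound.
\end{proof}

\begin{remark}\label{rem:thr}
A code is \emph{throughput-optimal} if every receiver $W$ is done at time $|W|$. For such codes, the gap between $4/3$ and $2$ in~\cite{YSS18,YS18} can be closed by enlarging the two-packet example used there. Take $P=[w]$, one receiver for each nonempty proper subset of $P$, and $N$ copies of the receiver $P$. In a throughput-optimal code, any $t$ of the vectors $g_t(a)$ form a basis of $\F^t$, so the receiver $P$ decodes nothing at any time $t<w$. As $N\to\infty$ the delay tends to $w$, while that of uncoded transmission tends to $(w+1)/2$. Hence every throughput-optimal technique has ratio exactly $2$.
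\end{remark}

Corollary~\ref{cor:obl} and Remark~\ref{rem:thr} concern restricted senders, and their instances are easy for a general algorithm. Section~\ref{sec:hard} removes these restrictions.

\section{Overtaking RLNC for Bounded Spread}\label{sec:alg}

In this section we match the bound of Corollary~\ref{cor:obl}. As in coding with generations~\cite{MHL}, we split the packets into classes. We first serve the classes one after the other, up to a random level, and then serve them in rotation.

\begin{theorem}\label{thm:alg}
For all $\Lambda\ge1$ and $\eps>0$ there is an integer $w_0$ with the following property. Let $\F_q$ be a finite field, let $w_*\ge w_0$ be an integer, and suppose that all demands lie in $[w_*,\Lambda w_*]$. Then one can sample, in expected polynomial time, a code $G$ over $\F_q$ such that
\[
\E[\tau_G(W,a)]\le(\rho(\Lambda)+\eps)\frac{|W|}2
\]
for every receiver $W$ and every $a\in W$. In particular, $\E[D(G)]\le(\rho(\Lambda)+\eps)D_{\F_q}(\mI)$.
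\end{theorem}
\begin{proof}
Fix a rational $\Lambda'>\Lambda$ with $\rho(\Lambda')\le\rho(\Lambda)+\eps/2$, and put $\gamma=\rho(\Lambda')/2$. Let $A\in[w_*,\Lambda'w_*]$ be a random level with
\[
\Pr[A<y]=\gamma\Big(1-\frac{w_*^2}{y^2}\Big)\qquad\text{for }w_*\le y\le\Lambda'w_*.
\]
The remaining mass $2/(\Lambda'^2+1)$ is an atom at $\Lambda'w_*$. Put $s=\lceil\sqrt{w_*}\,\rceil$ and $\ell=\lfloor A/s\rfloor$.

Assign the packets independently and uniformly to $s$ classes. For each class, draw a sequence of independent uniformly random combinations of its packets. In the first phase, send $\ell$ combinations of class $1$, then $\ell$ combinations of class $2$, and so on up to class $s$. In the second phase, cycle through the classes and send one further combination of each, until all receivers are done.

Fix $a\in W$ and let $w=|W|$. Let $n_1$ be the number of packets of $W$ in the class of $a$, let $n_2$ be the number of combinations of this class after which $W$ decodes $a$, and put $Y=sn_2$. The index $i$ of the class is uniform in $[s]$, and $i$, $Y$, and $A$ are independent. If $Y\le A$, then $n_2\le\ell$ and $a$ is decoded by time $i\ell$, whose mean over $i$ is at most $(1+1/s)A/2$. If $Y>A$, then $a$ is decoded by time $Y$. Thus
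\[
\E[\tau_G(W,a)]\le\Big(1+\frac1s\Big)\E[\psi(Y)],\qquad
\psi(y):=\E\Big[\frac A2\one_{A\ge y}\Big]+y\Pr[A<y].
\]
For $w_*\le y\le\Lambda'w_*$ we compute
\[
\psi(y)=\int_y^{\Lambda'w_*}\frac x2\cdot\frac{2\gamma w_*^2}{x^3}\,dx+\frac{\gamma w_*}{\Lambda'}+\gamma\Big(y-\frac{w_*^2}y\Big)=\gamma y .
\]
Moreover, $\psi(y)=\gamma w_*$ for $y<w_*$, and $\psi(y)=y$ for $y>\Lambda'w_*$. Since $w_*\le w\le\Lambda w_*$, in all three cases
\[
\psi(y)\le\gamma w+C(y-w)^+,\qquad C:=\frac{\Lambda'}{\Lambda'-\Lambda}.
\]
The variable $n_1-1$ is binomial with parameters $w-1$ and $1/s$, so $\E|n_1-w/s|\le\sqrt{w/s}+1$. Claim~\ref{cl:rlnc} gives $\E[(n_2-n_1)^+]\le1$. Hence $\E[(Y-w)^+]\le\sqrt{sw}+2s$, and
\[
\E[\tau_G(W,a)]\le\Big(1+\frac1s\Big)\Big(\gamma w+C\big(\sqrt{sw}+2s\big)\Big)=(\gamma+o(1))\,w
\]
as $w_*\to\infty$, uniformly in $w$ and $q$. This proves the first bound, and the second follows from~\eqref{eq:trivial}. Only $\ell$ has to be sampled, and it has rational probabilities. The expected number of transmissions is polynomial, because it is at most the sum of all expected decoding times.
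\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

We now come to the main result of the paper.

\begin{theorem}\label{thm:hard}
Fix a prime $p$, a rational $\Lambda\ge1$, a real $\eps>0$, and an integer $w_0$. There is a polynomial-time reduction that maps a 3SAT formula to an instance $\mI$ and a number $\vartheta>0$ such that the following hold.
\begin{itemize}
\item[(i)] The spread of $\mI$ is at most $\Lambda$, and all demands lie between $w_0$ and a constant.
\item[(ii)] If the formula is satisfiable, then $D_{\F_p}(\mI)\le\vartheta$.
\item[(iii)] If the formula is unsatisfiable, then $D_\F(\mI)\ge(\rho(\Lambda)-\eps)\vartheta$ for every field $\F$.
\end{itemize}
\end{theorem}

A code over $\F_p$ is also a code over each of its extensions. Together with Claim~\ref{cl:rlnc} and Theorem~\ref{thm:alg}, this solves Problem~\ref{prob}.

\begin{corollary}\label{cor:main}
Let $\eps>0$. Over every fixed finite field, and also when the algorithm may choose the field, it is NP-hard to approximate the minimum APDD within $2-\eps$, while RLNC achieves ratio $2$ in expectation. On instances of spread at most $\Lambda$ with sufficiently large demands, ratio $\rho(\Lambda)+\eps$ is achievable in expectation and ratio $\rho(\Lambda)-\eps$ is NP-hard.
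\end{corollary}

The lower bounds also apply to randomized algorithms unless $\mathrm{NP}=\mathrm{RP}$, since $D(G)$ can be computed in polynomial time. The erasure-free model is a special case of the erasure model of~\cite{YSS18}, so the factor $2$ obtained there is optimal too.

The idea of the reduction is as follows. Each receiver is a sequence of $k\times k$ grids of packets. For a satisfiable formula, there is a code in which the later grids have very small rank until their turn comes, so that the grids are decoded one at a time. For an unsatisfiable formula, no code can distinguish a grid from independent packets, and Lemma~\ref{lem:law} applies.

\subsection{The construction}

A \textbf{label cover} instance is a biregular bipartite multigraph $(U,V,E)$ with a map $\pi_e:[R]\to[L]$ for each edge. A labeling $\sigma$ assigns a label in $[L]$ to each vertex of $U$ and a label in $[R]$ to each vertex of $V$. It satisfies the edge $e=(u,v)$ if $\pi_e(\sigma(v))=\sigma(u)$. The instance is \textbf{$J$-smooth} if, for every $v\in V$ and any two distinct labels $i,i'\in[R]$, a uniformly random edge $e$ at $v$ has $\pi_e(i)=\pi_e(i')$ with probability at most $1/J$. The next lemma is due to Khot~\cite{Khot}; we recall the short argument.

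\begin{lemma}\label{lem:lc}
For all $\zeta>0$ and $J\ge1$ there are constants $L,R$ and a polynomial-time reduction from 3SAT to $J$-smooth label cover with the following property. If the formula is satisfiable, some labeling satisfies all edges. Otherwise, no labeling satisfies more than a $\zeta$ fraction of the edges.
\end{lemma}
\begin{proof}
Without smoothness, this is the PCP theorem combined with parallel repetition~\cite{ALMSS,Feige,Raz}. Given such an instance, form a new one with right vertices $V^J$, labeled by $J$-tuples of labels. An edge is specified by a position $j\in[J]$, an old edge $e=(u,v)$, and vertices of $V$ for the other positions. It joins the tuple with $u$ in position $j$ to the tuple with $v$ in position $j$. Its map is $\pi_e$ in position $j$ and the identity elsewhere. Biregularity and completeness are preserved. Fixing $j$ and the other vertices leaves a copy of the old instance, so soundness is preserved. Two labels that differ in position $j_0$ can collide only if $j=j_0$, which has probability $1/J$.
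\end{proof}

Fix integers $m_0\le M$ with $M/m_0=\Lambda$ and an integer $k\ge2$, and put
\[
n=Mk^2,\qquad b=k^2+2kM+k,\qquad T=Mb,\qquad\eta=2^{-k}/k^2 .
\]
The constants $J$ and $\zeta$ will be chosen in Proposition~\ref{prop:sound}, in terms of $p$, $M$, and $k$ only. Let $\Sigma=\F_p^T$, and divide its coordinates into $M$ consecutive \textbf{blocks} of length $b$. For $j\in[M]$, let $\Sigma_j$ be the subspace of vectors that vanish on the first $j-1$ blocks.

Let $\Omega=\Sigma^R$ be the set of maps $[R]\to\Sigma$, with uniform probability measure $\mu$. A \textbf{noisy copy} of $z\in\Omega$ is obtained by replacing each value $z(i)$, independently with probability $\eta$, by a uniform element of $\Sigma$. We write $(\mathrm{T}_\eta f)(z)$ for the mean of $f$ over a noisy copy of $z$.

The packet set is $P=V\times\Omega$. For $m_0\le m\le M$, we generate a random list $\mL_m$ of $mk^2$ packets as follows.
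\begin{enumerate}
\item Choose $u\in U$ uniformly, and then $k$ independent uniform edges $e_c=(u,v_c)$ at $u$, for $c\in[k]$. Write $\pi_c=\pi_{e_c}$. We call $(u,e_1,\dots,e_k)$ the \textbf{center}.
\item For $j\in[m]$ and $r,c\in[k]$, choose $x_{jr}\in\Sigma^L$, $y_{jc}\in\Sigma^R$, and $h_{jrc}\in\Sigma_j^R$, all uniformly and independently. Put
\[
z^\circ_{jrc}=x_{jr}\circ\pi_c+y_{jc}+h_{jrc},
\]
and let the $z_{jrc}$ be independent noisy copies of the $z^\circ_{jrc}$.
\item The list $\mL_m$ consists of the packets $(v_c,z_{jrc})$. Those with a given $j$ form the \textbf{$j$-th grid}.
\end{enumerate}
The grid pattern comes from the graph test of Samorodnitsky and Trevisan~\cite{ST}, and the use of noise from H{\aa}stad~\cite{Hastad}.

We say that $\mL_m$ has a \textbf{collision} if some packet occurs twice in it. Because of $h_{jrc}$, the last blocks of the values of $z_{jrc}$ are uniform and independent of all other members of the list. Hence
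\begin{equation}\label{eq:coll}
\Pr[\mL_m\text{ has a collision}]\le n^22^{-k^2}.
\end{equation}

The instance $\mI$ has a receiver for each $m$ and each collision-free outcome of $\mL_m$. Its weight is $\omega_m/m$ times the probability of the outcome. There are polynomially many outcomes, and the weights have a common denominator of polynomial size, so we can realize them by repeating receivers. For every code $G$ we have $D(G)=\Phi(G)/Z$, where
\[
\Phi(G)=\sum_m\frac{\omega_m}m\,\E\Big[\one_{\text{no collision}}\sum_{a\in\mL_m}\tau_G(\mL_m,a)\Big]
\]
and $Z$ is the total weight of the wanted packets. The number $Z$ does not depend on $G$ and is computable in polynomial time. Note that $\sum_m(\omega_m/m)\,mk^2=n$.

\subsection{Satisfiable formulas}

\begin{proposition}\label{prop:compl}
If some labeling satisfies all edges, then there is a code $G$ over $\F_p$ with
\[
\Phi(G)\le\Phi_0:=k^2bS+2M2^{-k}\,n(T+n+1).
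\]
\end{proposition}
\begin{proof}
Let $\sigma$ be such a labeling. Define the first $T$ rows of $G$ by
\[
g_T(v,z)=z(\sigma(v))\in\F_p^T .
\]
Consider the list $\mL_m$. With probability at least $1-n\eta=1-M2^{-k}$, none of the values $z^\circ_{jrc}(\sigma(v_c))$ is resampled. In that case
\[
g_T(v_c,z_{jrc})=x_{jr}(\sigma(u))+y_{jc}(\sigma(v_c))+\bar h_{jrc},\qquad\bar h_{jrc}:=h_{jrc}(\sigma(v_c)).
\]
Let $X\subseteq\Sigma$ be the span of all vectors $x_{jr}(\sigma(u))$ and $y_{jc}(\sigma(v_c))$, so that $\dim X\le2kM$. For a fixed $j$, the $j$-th blocks of the $k^2$ vectors $\bar h_{jrc}$ are independent and uniform in $\F_p^b$, and they are independent of $X$. They are therefore linearly independent modulo the projection of $X$ to block $j$, except with probability
\[
\sum_{i=0}^{k^2-1}p^{2kM+i-b}\le2^{-k}.
\]
Call the outcome \emph{successful} if none of the above values is resampled and this linear independence holds for all $j\le m$. The probability of failure is at most $2M2^{-k}$.

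We claim that, in a successful outcome, the $i$-th grid is decoded by time $ib$. Consider a nontrivial relation $\sum\lambda_{jrc}\,g_{ib}(v_c,z_{jrc})=0$, and let $j$ be the least index of a grid that has a nonzero coefficient. Suppose that $j\le i$. The vectors $\bar h_{j'rc}$ with $j'>j$ vanish on block $j$. Hence the $j$-th block of $\sum_{r,c}\lambda_{jrc}\bar h_{jrc}$ lies in the projection of $X$, a contradiction. So no relation involves the first $i$ grids, which proves the claim. It follows that the successful outcomes contribute at most
\[
\sum_m\frac{\omega_m}m\,k^2b\,\frac{m(m+1)}2=k^2bS
\]
to $\Phi(G)$.

After the first $T$ rows, append uniformly random rows. By Claim~\ref{cl:rlnc}, every packet of every receiver then has expected decoding time at most $T+n+1$. The packets of the failed outcomes have total weight at most $2M2^{-k}n$. Thus $\E[\Phi(G)]\le\Phi_0$, and some choice of the additional rows attains this bound.
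\end{proof}

\subsection{Unsatisfiable formulas}

We compare $\mL_m$ with a simpler list $\mL_m^*$. It has the same center and again consists of the packets $(v_c,z_{jrc})$, but now all $z_{jrc}$ are independent and uniform in $\Omega$.

\begin{proposition}\label{prop:sound}
There are $J$ and $\zeta>0$, depending only on $p$, $M$, and $k$, with the following property. Suppose that the label cover instance is $J$-smooth and that no labeling satisfies more than a $\zeta$ fraction of its edges. Then for every field $\F$, every map $g:P\to\F^n$, and all $m_0\le m\le M$,
\[
\big|\E[\kappa(g(\mL_m))]-\E[\kappa(g(\mL_m^*))]\big|\le\frac1M .
\]
\end{proposition}

Fourier analysis handles maps that take a bounded number of values, but here the field is arbitrary. We therefore replace each vector by a subspace that contains it, chosen from a list of bounded size, and show that these subspaces almost always determine all ranks. We need the two lemmas below, whose proofs are in Appendix~\ref{sec:app}. The first says that a noisy point is unlikely to fall into a small set from a flat-like family, even if the set is chosen with knowledge of the point before the noise.

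\begin{lemma}\label{lem:light}
For every finite set $\Sigma$, all $\eta\in(0,1)$ and $\xi>0$, and every integer $n\ge0$, there is $\delta>0$ such that the following holds for all $R$. Let $\{\emptyset\}=\mB_0\subseteq\mB_1\subseteq\dots\subseteq\mB_n$ be families of subsets of $\Sigma^R$, each subset having measure at most $\delta$. Suppose that, for $j\ge1$, the intersection of any two distinct members of $\mB_j$ is contained in a member of $\mB_{j-1}$. Then
\[
\E_{z\sim\mu}\Big[\max_{B\in\mB_n}(\mathrm{T}_\eta\one_B)(z)\Big]\le\xi .
\]
\end{lemma}

The second says that colorings with few colors cannot tell $\mL_m$ from $\mL_m^*$.

\begin{lemma}\label{lem:mix}
Suppose that the label cover instance is $J$-smooth and that no labeling satisfies more than a $\zeta$ fraction of its edges. Let $\theta:P\to[Q]$ be any map and let $d\ge1$ be an integer. Then the joint laws of the center and the list of colors $\theta(v_c,z_{jrc})$ under $\mL_m$ and under $\mL_m^*$ are at total variation distance at most
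\[
Mk^2Q^{k^2}\Big((1-\eta)^{2d}+\frac{d^2}J+d\zeta\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
Put $\xi_0=1/(3nM)$ and $\xi=\xi_0/(n2^n)$. Let $\delta\le\xi$ be given by Lemma~\ref{lem:light} for $\Sigma$, $\eta$, $\xi$, and $n$. We proceed in four steps.

\smallskip
\emph{Step 1: assigning a subspace to each packet.}
A set of vectors that is shattered by the subspaces of $\F^n$ is linearly independent, so subspaces have VC dimension at most $n$. By the Sauer--Shelah lemma, the differences $X\setminus X'$ of two subspaces cut out at most $(l+1)^{2n}$ subsets of any $l$ vectors. Their VC dimension is therefore bounded in terms of $n$. The net theorem of Haussler and Welzl~\cite{HW87} states that, for any finitely supported probability measure and any set system of bounded VC dimension, some set whose size is bounded in terms of this dimension and $\delta$ meets every member of measure greater than $\delta$.

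Apply the theorem, for each $v\in V$, to the law of $g(v,z)$ with $z\sim\mu$. We obtain a set $N_v\subseteq\F^n$ of size at most $\nu=\nu(n,\delta)$. For a subspace $X\subseteq\F^n$, define
\[
B_v(X)=\{z\in\Omega:g(v,z)\in X\setminus\langle N_v\cap X\rangle\}.
\]
The difference $X\setminus\langle N_v\cap X\rangle$ avoids $N_v$, so $\mu(B_v(X))\le\delta$ for every $X$.

Let $\Theta(v,z)$ be the intersection of all subspaces that contain $g(v,z)$ and are spanned by subsets of $N_v$, with $\Theta(v,z)=\F^n$ if there are none. Then $g(v,z)\in\Theta(v,z)$. For each $v$, the map $\Theta(v,\cdot)$ takes at most $Q:=2^{2^\nu}$ values. By construction,
\begin{equation}\label{eq:type}
g(v,z)\in X\ \text{ and }\ z\notin B_v(X)\quad\Longrightarrow\quad\Theta(v,z)\subseteq X .
\end{equation}

\smallskip
\emph{Step 2: the subspaces determine the ranks of generic lists.}
Call a list of packets $a_1,\dots,a_l$ \emph{generic} if, for every $i$ and every $I\subseteq[l]\setminus\{i\}$, the subspace $X_I=\langle g(a_j):j\in I\rangle$ contains $\Theta(a_i)$ whenever it contains $g(a_i)$. We claim that a generic list obeys the formula of Rado~\cite{Rado}, that is, for all $I\subseteq[l]$,
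\begin{equation}\label{eq:rado}
\dim X_I=\min_{I'\subseteq I}\Big(|I\setminus I'|+\dim\sum_{j\in I'}\Theta(a_j)\Big).
\end{equation}
The left-hand side is at most the right-hand side because $g(a_j)\in\Theta(a_j)$. For the converse, let $I'$ index the members of $(g(a_j))_{j\in I}$ that are not isolated. Linear relations involve only such members, so $g(a_j)\in X_{I'\setminus\{j\}}$ for each $j\in I'$. Genericity gives $\sum_{j\in I'}\Theta(a_j)=X_{I'}$. Since $\dim X_I=|I\setminus I'|+\dim X_{I'}$, the claim follows.

The number of isolated members of the whole list is $\sum_i(\dim X_{[l]}-\dim X_{[l]\setminus\{i\}})$. By~\eqref{eq:rado}, on generic lists this number is a function of $\Theta(a_1),\dots,\Theta(a_l)$ alone.

\smallskip
\emph{Step 3: both lists are usually generic.}
For $v\in V$, let $\mB_j=\{B_v(X):\dim X\le j\}$. Then $\mB_0=\{\emptyset\}$, and the definition of $B_v$ gives
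\[
B_v(X)\cap B_v(X')\subseteq B_v(X\cap X').
\]
Two distinct subspaces of dimension at most $j$ meet in dimension at most $j-1$. So Lemma~\ref{lem:light} applies to these families.

Fix a position $(j,r,c)$ of $\mL_m$ and a set $I$ of other positions. Condition on all random choices except the noise at $(j,r,c)$. This determines $X_I$ and $z^\circ_{jrc}$, and the conditional probability that $z_{jrc}\in B_{v_c}(X_I)$ is at most
\[
\max_X\,(\mathrm{T}_\eta\one_{B_{v_c}(X)})(z^\circ_{jrc}).
\]
Given the center, $z^\circ_{jrc}$ is uniform in $\Omega$. By Lemma~\ref{lem:light}, we get $\Pr[z_{jrc}\in B_{v_c}(X_I)]\le\xi$. For $\mL_m^*$ the same probability is at most $\delta\le\xi$, by independence. There are at most $n2^n$ choices of the position and of $I$. By~\eqref{eq:type}, each of the two lists is therefore generic with probability at least $1-\xi_0$.

\smallskip
\emph{Step 4: comparing the two lists.}
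For each $v$, number the values of $\Theta(v,\cdot)$. This defines a coloring $\theta:P\to[Q]$ such that $v$ and $\theta(v,z)$ determine $\Theta(v,z)$. The number $Q$ depends only on $p$, $M$, and $k$, and in particular not on $R$ or $\F$. Hence we can choose $d$, and then $J$ and $\zeta$, in terms of $p$, $M$, and $k$ so that the bound of Lemma~\ref{lem:mix} is at most $\xi_0$. By Steps 2 and 3, the laws of $\kappa(g(\mL_m))$ and $\kappa(g(\mL_m^*))$ are then at total variation distance at most $3\xi_0$. Both variables lie in $[0,n]$, so their means differ by at most $3\xi_0n=1/M$.
\end{proof}

We have now collected everything that is needed for the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Notation~\ref{not:w}, we can choose $m_0$ and $M$ with $M/m_0=\Lambda$ and $M^2/(2S)\ge\rho(\Lambda)-\eps/2$. As $k\to\infty$ we have $\Phi_0=(1+o(1))k^4S$ and $n(n-3)/2=(1+o(1))k^4M^2/2$. Choose $k$ so large that
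\[
\frac{n(n-3)}2\ge(\rho(\Lambda)-\eps)\Phi_0,\qquad n^32^{-k^2}\le1,\qquad k^2\ge w_0 .
\]
Take $J$ and $\zeta$ from Proposition~\ref{prop:sound}, apply Lemma~\ref{lem:lc}, construct $\mI$, and put $\vartheta=\Phi_0/Z$. The demands lie between $m_0k^2$ and $Mk^2$, which gives (i). Proposition~\ref{prop:compl} gives (ii).

For (iii), let $G$ be a code over any field and let $0\le t<n$. Given the center, the grids of $\mL_M^*$ are independent and identically distributed, and the first $m$ of them have the law of $\mL_m^*$. We apply Lemma~\ref{lem:law} to their images under $g_t$, conditionally on the center. We then use Proposition~\ref{prop:sound}, viewing $\F^t$ as a subspace of $\F^n$. This yields
\[
\sum_m\frac{\omega_m}m\,\E[\kappa(g_t(\mL_m))]\le t+\frac1M\sum_m\frac{\omega_m}m\le t+1 .
\]
Before the outcomes with collisions are discarded, the total weight of the packets is $n$. By~\eqref{eq:coll}, discarding them removes weight at most $n^32^{-k^2}\le1$. Hence the packets that are still undecoded at time $t$ have total weight at least $n-t-2$. Summing over $t$, we obtain
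\[
\Phi(G)\ge\sum_{t=0}^{n-1}(n-t-2)=\frac{n(n-3)}2\ge(\rho(\Lambda)-\eps)\Phi_0 .
\]
Dividing by $Z$ completes the proof.
\end{proof}

\section{Discussion and Future Work}\label{sec:conclusion}

We have shown that the approximation threshold of the minimum APDD problem is $2$ in general, and $\rho(\Lambda)$ for large demands of spread $\Lambda$. In both cases the threshold is attained by a code that ignores which packets the receivers miss. Detailed feedback therefore does not improve the worst-case ratio of an efficient sender. The following questions remain open.
\begin{itemize}
\item Theorem~\ref{thm:hard} covers scalar linear codes, as in the formulation of~\cite{YSS15}. Its proof does not cover codes that split packets into an unbounded number of pieces, or nonlinear codes. It would be interesting to know whether the same gap holds for them.
\item Theorem~\ref{thm:alg} requires large demands. Determining the threshold when all demands equal a given small constant is a natural next step.
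\item Our algorithm assumes that the coded transmissions are not erased. When receivers have different erasure probabilities, we do not know the correct analogue of $\rho(\Lambda)$.
\end{itemize}

\appendix
\section{}\label{sec:app}

This appendix proves the two lemmas used in Proposition~\ref{prop:sound}. For the first, we need the following consequence of the hypercontractive inequality on finite product spaces~\cite[Chapter~10]{OD}. For every finite set $\Sigma$ and every $\eta\in(0,1)$ there is $\gamma>0$ such that
\begin{equation}\label{eq:hc}
\|\mathrm{T}_\eta\one_A\|_2^2\le\mu(A)^{1+\gamma}\qquad\text{for all $R$ and all }A\subseteq\Sigma^R .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
Let $F_n(\eta,\delta)$ be the supremum of the expectation in the lemma, over all $R$ and all admissible families. We show by induction on $n$ that $F_n(\eta,\delta)\to0$ as $\delta\to0$, for every $\eta\in(0,1)$. We have $F_0=0$.

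Let $n\ge1$. Define $\eta'$ by $(1-\eta')^2=1-\eta$ and write $\mathrm{T}=\mathrm{T}_{\eta'}$, so that $\mathrm{T}_\eta=\mathrm{T}^2$. Fix an integer $s\ge3$ and put $\lambda=2/s$. Call $y\in\Sigma^R$ \emph{good} if $(\mathrm{T}\one_B)(y)\le\lambda^2/2$ for all $B\in\mB_{n-1}$. By Markov's inequality, the points that are not good have measure at most $2F_{n-1}(\eta',\delta)/\lambda^2$.

For $B\in\mB_n$, let $A_B$ be the set of good points $y$ with $(\mathrm{T}\one_B)(y)\ge\lambda$. Again by Markov's inequality, $\mu(A_B)\le\delta/\lambda$. No point $y$ lies in $s$ of the sets $A_B$. Indeed, under the law of an $\eta'$-noisy copy of $y$, the $s$ corresponding sets $B$ would each have probability at least $\lambda$, and their pairwise intersections would have probability at most $\lambda^2/2$. Their union would then have probability at least
\[
s\lambda-\binom s2\frac{\lambda^2}2=2-\frac{s-1}s>1 .
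\]
It follows that $\sum_B\mu(A_B)\le s$.

For each $z$, choose $B(z)\in\mB_n$ that attains the maximum in the lemma, and let $Z_B=\{z:B(z)=B\}$. Let $z$ be uniform and let $y$ be an $\eta'$-noisy copy of $z$, so that $y$ is also uniform. The expectation in the lemma equals
\[
\E\big[(\mathrm{T}\one_{B(z)})(y)\big]\le\lambda+\Pr[y\text{ is not good}]+\Pr[y\in A_{B(z)}].
\]
The sets $Z_B$ partition $\Sigma^R$. By the Cauchy--Schwarz inequality and~\eqref{eq:hc} for $\eta'$,
\[
\Pr[y\in A_{B(z)}]=\sum_B\E[\one_{Z_B}\,\mathrm{T}\one_{A_B}]
\le\Big(\sum_B\mu(Z_B)\Big)^{1/2}\Big(\sum_B\mu(A_B)^{1+\gamma}\Big)^{1/2}
\le\big(s(\delta/\lambda)^\gamma\big)^{1/2}.
\]
Together with the induction hypothesis, this gives $\limsup_{\delta\to0}F_n(\eta,\delta)\le2/s$. Since $s$ was arbitrary, the lemma follows.
\end{proof}

The next proof follows the analysis of graph tests by H{\aa}stad and Wigderson~\cite{HW03}. Smoothness takes the place of the usual folding of the long code, which is not available here.

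\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Write $\Delta=(1-\eta)^{2d}+d^2/J+d\zeta$. In both models the grids are independent given the center. It therefore suffices to prove the bound $k^2Q^{k^2}\sqrt\Delta$ for a single grid $j$, whose index we omit from the notation.

Fix colors $q_{rc}\in[Q]$ for $r,c\in[k]$, and let $f_{rc}:\Omega\to\{0,1\}$ be the indicator of $\theta(v_c,\cdot)=q_{rc}$. Write $\mu(f)$ for the mean of $f$. Given the center, the probabilities of this color pattern in the two models differ by
\[
\E\Big[\prod_{r,c}f_{rc}(z_{rc})\Big]-\prod_{r,c}\mu(f_{rc}),
\]
where the $z_{rc}$ are as in $\mL_m$. By telescoping, this is a sum of $k^2$ terms of the form $\E[\prod f'_{rc}(z_{rc})]$. In each term, one factor is $f_{rc}-\mu(f_{rc})$, and every other factor is either $f_{rc}$ or the constant $\mu(f_{rc})$. There are $Q^{k^2}$ color patterns. So it is enough to show that the absolute value of each term, averaged over the center, is at most $\sqrt\Delta$. By symmetry, we may assume that the factor of mean zero is $f'_{11}$.

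Put $\varphi_{rc}(z)=\E_h[(\mathrm{T}_\eta f'_{rc})(z+h)]$, with $h$ uniform in $\Sigma_j^R$. This function is bounded by $1$ in absolute value and depends on the center only through $v_c$. The term under consideration equals
\[
\E\Big[\prod_{r,c}\varphi_{rc}(x_r\circ\pi_c+y_c)\Big].
\]
Fix all variables except $x=x_1$ and $y=y_1$. Up to a factor of absolute value at most $1$, the remaining average is
\[
K=\E_{x,y}\big[\varphi(x\circ\pi_1+y)\,\Psi(x)\,H(y)\big],
\]
where $\varphi=\varphi_{11}$ and
\[
\Psi(x)=\prod_{c\ge2}\varphi_{1c}(x\circ\pi_c+y_c),\qquad H(y)=\prod_{r\ge2}\varphi_{r1}(x_r\circ\pi_1+y).
\]
We must show that $\E|K|\le\sqrt\Delta$, where the expectation is over the center and the fixed variables.

The characters of $\Sigma^R$ are $\chi_\alpha(z)=\exp\big(\frac{2\pi\sqrt{-1}}p\sum_{i\in[R]}\alpha(i)\cdot z(i)\big)$ for $\alpha\in\Sigma^R$, and those of $\Sigma^L$ are defined in the same way. Let $|\alpha|$ be the size of $\supp\alpha=\{i:\alpha(i)\ne0\}$. We have $\chi_\alpha(x\circ\pi_1)=\chi_{\alpha'}(x)$, where $\alpha'(i')=\sum_{i\in\pi_1^{-1}(i')}\alpha(i)$. Expanding $\varphi$ gives
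\[
K=\sum_\alpha\hat\varphi(\alpha)\,\hat\Psi(-\alpha')\,\hat H(-\alpha).
\]
Since $\Psi$ is real and $|H|\le1$, the Cauchy--Schwarz inequality and Parseval's identity yield
\begin{equation}\label{eq:K}
|K|^2\le\sum_\alpha|\hat\varphi(\alpha)|^2\,|\hat\Psi(\alpha')|^2 .
\end{equation}
Here $\hat\varphi(0)=0$ and $|\hat\varphi(\alpha)|\le(1-\eta)^{|\alpha|}|\widehat{f'_{11}}(\alpha)|$. Moreover, the squared Fourier coefficients of each of $f'_{11}$, $\varphi$, and $\Psi$ sum to at most $1$. We split the sum in~\eqref{eq:K} into three parts.
\begin{itemize}
\item The terms with $|\alpha|>d$ contribute at most $(1-\eta)^{2d}$.
\item Consider the terms with $1\le|\alpha|\le d$ for which $\pi_1$ is not injective on $\supp\alpha$. The function $\varphi$ is determined by $v_1$, and given $v_1$ the edge $e_1$ is uniform among the edges at $v_1$. By smoothness, the expected contribution of these terms is at most $d^2/J$.
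\item Let $\Gamma$ be the expected contribution of the remaining terms. For these, $1\le|\alpha|\le d$ and $\pi_1$ maps $\supp\alpha$ bijectively onto $\supp\alpha'$.
\end{itemize}

To bound $\Gamma$, we define a random labeling. Each $v\in V$ forms the function $\varphi$ that corresponds to $v_1=v$, picks $\alpha$ with probability $|\hat\varphi(\alpha)|^2$, and takes a uniform label in $\supp\alpha$. Each $u\in U$ samples edges $e_2,\dots,e_k$ at $u$ and points $y_2,\dots,y_k$, forms $\Psi$, picks $\beta$ with probability $|\hat\Psi(\beta)|^2$, and takes a uniform label in $\supp\beta$. A vertex that picks nothing, or picks zero, takes an arbitrary label.

The edge $e_1$ is uniform in $E$, and given $u$ it is independent of the variables that define $\Psi$. Hence, with probability $\Gamma$, its endpoints pick an $\alpha$ of the third kind and $\beta=\alpha'$. In that case the edge is satisfied with probability $1/|\alpha|\ge1/d$. No labeling satisfies more than a $\zeta$ fraction of the edges, so $\Gamma\le d\zeta$.

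Adding the three bounds gives $\E[|K|^2]\le\Delta$, and therefore $\E|K|\le\sqrt\Delta$.
\end{proof}

\end{document}
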